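# A relevant eigenvalue in the ensemble renormalization group for hierarchical spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies with up to four hierarchical levels have led to the claim that the ensemble renormalization group (ERG) predicts $2^{1/\nu}=1$, and that its early exponential growth is unrelated to $\nu$. We show that the first statement holds only below a threshold in the number $n$ of levels, and that the second fails wherever we can compute the flow.

First, we derive the ERG flow of the hierarchical Edwards-Anderson model in a large-dimension limit. Its early growth is exactly $2^{t/\nu}$, with unit prefactor and the mean-field $\nu$. At late times it saturates below the threshold and grows exponentially above it. Second, for the same spin glass with many spins per site, we obtain the whole spectrum of the linearized ERG at every $n$. Above the threshold there is exactly one relevant eigenvalue. Finally, for the spherical ferromagnet we prove that this eigenvalue converges to the exact $2^{1/\nu}$, also in the non-classical region.

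---

In [1], Angelini et al. estimate the exponent $\nu$ of the hierarchical Edwards-Anderson model (HEA) from the fit

$$\Delta_t\equiv\frac{\beta_1\sigma_1^t(\beta_1)-\beta_2\sigma_1^t(\beta_2)}{\beta_1-\beta_2}=2^{t/\nu},\tag{1}$$

where $\sigma_k^t(\beta)$ is the standard deviation of the level-$k$ couplings after $t$ ERG steps, and $\sigma^0_k=1$. Castellana [2] linearized the ERG numerically for $n=2,3,4$, found no relevant eigenvalue, and concluded that $2^{1/\nu}=1$. The comment [3] agrees that the largest eigenvalue is always one, but regards this as a finite-size artifact. The reply [4] maintains that Eq. (1) cannot hold at small $t$, where several eigenvalues contribute, and that increasing $n$ only moves the irrelevant eigenvalues towards the unit circle. To our knowledge, neither the flow nor the spectrum has been obtained analytically.

We consider $2^n$ sites, grouped into level-$k$ blocks of $2^k$ sites, with $N$ Ising spins $S_i$ on each site. The HEA is the case $N=1$. The Boltzmann weight is $\exp\sum_{i<j}J_{ij}S_iS_j$. For $1\le k\le n$, each pair in a common level-$k$ block receives an independent centered Gaussian contribution to $J_{ij}$, with variance

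$$\frac{g_k}{2^kN},\qquad g_k=\beta^2z^{-k}\sigma_k^2,\qquad z=2^\alpha .$$

In the notation of [2], $\alpha=2\varsigma-1$. Mean-field theory, expected to give the exponents for $\alpha<1/3$ [5], has $\nu=1/\alpha$ and critical point $\beta_0^2=z-1$.

For a set $B$ of spins and replicas $a\ne b$, let $Q_B^{ab}=|B|^{-1/2}\sum_{i\in B}S_i^aS_i^b$. Omitted replica indices are $12$. The observables of [1,2], in a system with $m$ levels, are

$$O_k^{(m)}=\mathbb E\,\frac{\langle Q_LQ_R\rangle}{\sqrt{\langle Q_L^2\rangle\langle Q_R^2\rangle}},$$

where $L,R$ are the halves of a level-$k$ block. An ERG step $g\to g'$ has two parts:

1) Solve $O_k^{(n-1)}(g')=O_{k+1}^{(n)}(g)$ for $g'_1,\dots,g'_{n-1}$.

2) Set $g_n'=g_n$.

We prove the following.

**Result 1 (HEA).** *Let $N=1$, $\alpha=s/(n\ln2)$ with $s>0$ fixed, and $\beta_i^2=\theta_i\beta_0^2$. For every $\tau\ge0$,*

$$\lim_{\theta_1,\theta_2\to1}\ \lim_{n\to\infty}\Delta_{\lfloor\tau n\rfloor}=D(\tau),\qquad D(\tau)=1+s\int_{\max(0,\tau-1)}^\tau D(u)\,du.\tag{2}$$

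*Here step 1) has a solution at each iteration in the set $\Omega$ of Section 4, and Eq. (2) holds for every choice of such solutions. Moreover:*

- *For $\tau\le1$, $D=e^{s\tau}$. This is Eq. (1) with $\nu=1/\alpha$.*
- *If $s<1$, $D\to1/(1-s)$ as $\tau\to\infty$.*
- *If $s>1$, $D\sim Ce^{\gamma\tau}$, where $C>0$ and $\gamma$ is the positive root of $\gamma=s(1-e^{-\gamma})$.*

**Result 2 (many spins per site).** *Fix $n\ge2$ and $\alpha>0$ with $(n-1)(z-1)\ne1$. For large $N$, the ERG at $\beta_0$ has a fixed point which tends to $\sigma_k=1$ as $N\to\infty$. Its eigenvalues tend to $1$ and to the $n-1$ roots of*

$$(z-1)\sum_{i=1}^{n-1}\lambda^{-i}=1.\tag{3}$$

*If $(n-1)(z-1)<1$, none is relevant. If $(n-1)(z-1)>1$, exactly one is relevant, and its limit $\Lambda_n$ tends to $2^\alpha$ as $n\to\infty$.*

**Result 3 (spherical ferromagnet).** *For $0<\alpha<1$ and large $n$, the ERG of the hierarchical spherical ferromagnet has a fixed point with exactly one relevant eigenvalue. As $n\to\infty$ this eigenvalue tends to $2^{1/\nu}$, where $1/\nu=\min(\alpha,1-\alpha)$ is the exact exponent. In addition, $\Delta_t\to2^{t/\nu}$ for each fixed $t$.*

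In Result 3, $\Delta_t$ denotes the derivative $\beta_1,\beta_2\to\beta$ at the fixed point. The same convention is used in Sections 1 and 2.

## 1. Gaussian models at finite $n$

Let $P_k$ be the orthogonal projector on the functions of the sites which are constant on level-$k$ blocks. Consider a centered Gaussian field with covariance $(\mu-\sum_kg_kP_k)^{-1}$, in two versions. In the *free* model, $\mu=1$. In the *spherical* model, $\mu$ is fixed by requiring unit variance on each site.

The eigenvalues of the inverse covariance are $r_k=\mu-\sum_{j\le k}g_j$, for $0\le k\le n$. The normalized sum of the field over a level-$k$ block has variance

$$\chi_k=\sum_{j=k}^{n-1}\frac{2^{k-j-1}}{r_j}+\frac{2^{k-n}}{r_n},$$

and the correlation coefficient between the two halves of the block is $O_k=\chi_k/\chi_{k-1}-1$.

Step 1) therefore says that $\chi'_k=\chi_{k+1}/\omega$ for some $\omega>0$. Since $1/r_k=2\chi_k-\chi_{k+1}$ for $k<n$ and $1/r_n=\chi_n$, this is equivalent to $r'_k=\omega r_{k+1}$. The ERG is thus

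$$g_k'=\omega(g)\,g_{k+1}\quad(k<n),\qquad g_n'=g_n.\tag{4}$$

The condition $r_0'=1$ gives $\omega=1/(1-g_1)$ in the free model. The condition $\chi'_0=1$ gives $\omega=\chi_1=2-1/\mu$ in the spherical one.

At a fixed point, set $w_k=\partial\ln\omega/\partial\ln g_k$ and $W_l=\sum_{k\le l}w_k$. The variations $v_k=\delta\ln g_k$ obey

$$v_k'=v_{k+1}+\sum_jw_jv_j\quad(k<n),\qquad v_n'=v_n.\tag{5}$$

The last row gives the eigenvalue $1$. The remaining block is a nilpotent shift plus a matrix of rank one, and its characteristic polynomial is

$$\lambda^{n-1}\Big(1-\sum_{i=1}^{n-1}W_{n-i}\lambda^{-i}\Big).\tag{6}$$

In both models $w_1>0$ and $w_k\ge0$, as we check below. Hence (6) has a unique positive root $\Lambda_n$, which is simple, and $\Lambda_n>1$ if and only if $\sum_{l<n}W_l>1$.

All other roots lie strictly inside the unit circle. To see this, let $c_i=W_{n-i}$ for $i<n$ and $c_i=0$ otherwise. Dividing (6) by $\lambda-\Lambda_n$ gives

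$$\sum_{i=0}^{n-2}d_i\lambda^{n-2-i},\qquad d_i=\sum_{l\ge1}c_{i+l}\Lambda_n^{-l}.$$

The $c_i$ are non-increasing and $c_{n-1}>0$, so $d_0>\dots>d_{n-2}>0$. By the Eneström–Kakeya theorem, such a polynomial has all its zeros in $|\lambda|<1$.

In the free model, $g_k=(z-1)z^{-k}$ is a fixed point, with $\omega=z$. It corresponds to $\beta=\beta_0$ and $\sigma_k=1$. Here $w_1=z-1$ and the other $w_k$ vanish, so (6) gives Eq. (3). Above the threshold, summing the geometric series yields

$$\Lambda_n=z-(z-1)\Lambda_n^{1-n}.$$

By Eq. (3), $\Lambda_n$ increases with $n$, and it follows that $\Lambda_n\to z$.

A change of temperature corresponds to $v^0=(1,\dots,1)$, and $\Delta_t=v_1^t$. Iterating Eq. (5), we obtain

$$\Delta_t=1+(z-1)\sum_{i=1}^{\min(t,n-1)}\Delta_{t-i},\qquad\text{hence}\qquad\Delta_t=2^{\alpha t}\ \text{ for }\ 0\le t\le n-1.\tag{7}$$

## 2. Large-$n$ limit of the spherical model

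For the ferromagnet the bare couplings are $g_k=\beta z^{-k}$, with $1<z<2$, and $\sigma_k$ in Eq. (1) stands for the ferromagnetic coupling $g_kz^k/\beta$.

The model was solved in [6], and we recall how $\nu$ arises. For $n=\infty$ we have $r_j=r_\infty+\beta z^{-j}/(z-1)$, and the correlation length is given by $r_\infty=\xi^{-\alpha}$. The constraint $\chi_0=1$ yields $\beta_c=(z-1)/(2-z)$ and

$$\beta_c-\beta\asymp\sum_j\Big(\frac z2\Big)^j\frac{r_\infty}{r_\infty+z^{-j}}\asymp\xi^{-\min(\alpha,1-\alpha)},$$

up to a logarithm at $\alpha=1/2$.

For finite $n$, take $\mu=1/(2-z)$ and $\beta=(1+u)\beta_c$, so that

$$r_j=\mu\,[z^{-j}-u(1-z^{-j})].$$

Write $\chi_0=\sum_j\pi_j/r_j$, where $\pi_j=2^{-j-1}$ for $j<n$ and $\pi_n=2^{-n}$. At $u=0$ we find $\chi_0=1-(z-1)(z/2)^n$. As $u$ grows, $\chi_0$ increases at a rate bounded below independently of $n$, and it diverges when $r_n\to0$. There is thus a unique $u_n$ with $\chi_0=1$, and $0<u_n\le C(z/2)^n$. At this temperature $\omega=z$, so the bare model is a fixed point of Eq. (4).

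Let $p_j=\pi_j/r_j^2$ and $\Sigma=\sum_jp_j$. Differentiating the constraint gives $\partial\mu/\partial g_k=\Sigma^{-1}\sum_{j\ge k}p_j$. Using $\sum_jp_jr_j=1$, we obtain

$$0<w_k=\frac{g_k}{z\mu^2}\frac{\partial\mu}{\partial g_k}\le Cz^{-k},\qquad W_n=\frac{\mu-1/\Sigma}{z\mu^2}.\tag{8}$$

There are two cases.

- If $z^2\ge2$, the bound $r_j\le\mu z^{-j}$ implies $\Sigma\to\infty$. Then $W_n\to2/z-1$.
- If $z^2<2$, then $u_nz^n\to0$, so $r_jz^j\to\mu$ uniformly in $j$. Then $\Sigma\to\mu^{-2}/(2-z^2)$ and $W_n\to z-1$.

In both cases $W_n\to W=2^{1/\nu}-1$. By Eq. (8), $W_{n-i}\to W$ for each fixed $i$. For $\lambda>1$ the sum in (6) therefore tends to $W/(\lambda-1)$. This sum decreases with $\lambda$, so $\Lambda_n\to1+W$.

Finally, start Eq. (5) from $v^0=(1,\dots,1)$. After $t$ steps the components with $k\le n-t$ all equal $\Delta_t$, and the others are bounded and have vanishing total weight $\sum w_k$. Hence $\Delta_{t+1}=(1+W)\Delta_t+o(1)$. This proves Result 3.

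## 3. Overlap fluctuations

We now return to Ising spins, and write $\langle\!\langle\cdot\rangle\!\rangle=\mathbb E\langle\cdot\rangle$.

**A moment bound.** Let the $J_{ij}$ be independent centered Gaussians with variances $V_{ij}$, such that $\sum_jV_{ij}\le1-\delta$ for all $i$. Then, for every set $B$ and real $h$,

$$\langle\!\langle e^{hQ_B}\rangle\!\rangle\le e^{h^2/(2\delta)}.\tag{9}$$

We claim no novelty for this tool. A similar bound on the susceptibility appears in [7], and the log-concavity argument below is used in [8].

Let $q_i=S_i^1S_i^2$ and $q_A=\prod_{i\in A}q_i$. Let $Z$ be the partition function and $Z_A=Z\langle\prod_{i\in A}S_i\rangle$, so that $\langle\!\langle q_A\rangle\!\rangle=\mathbb E(Z_A/Z)^2\ge0$.

Fix $i\in A$ and condition on the couplings which do not involve $i$. Under reversal of all the $J_{ij}$ at $i$, $Z$ is even and $Z_A$ is odd. Thus $Z_A$ has zero mean in the Gaussian measure reweighted by $Z^{-2}$.

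The Brascamp–Lieb inequality [9] states that ${\rm Var}f\le\mathbb E[\nabla f\cdot(U'')^{-1}\nabla f]$ for a density proportional to $e^{-U}$ with $U''>0$. Since $\ln Z$ is convex, here $U''\ge{\rm diag}(1/V_{ij})$. Taking $f=Z_A$, we get

$$\langle\!\langle q_A\rangle\!\rangle\le\sum_jV_{ij}\langle\!\langle q_Aq_iq_j\rangle\!\rangle.\tag{10}$$

For $x\ge0$, let $E=\exp(x\sum_{j\in B}q_j)$, $\Psi=\langle\!\langle E\rangle\!\rangle$ and $m_i=\langle\!\langle q_iE\rangle\!\rangle$. Write $E=(\cosh x_i+q_i\sinh x_i)E_i$, where $x_i=x$ on $B$ and $x_i=0$ elsewhere. The factor $E_i$ is a polynomial in the $q_j$, $j\ne i$, with non-negative coefficients. By Eq. (10),

$$m_i=\sinh x_i\,\langle\!\langle E_i\rangle\!\rangle+\cosh x_i\,\langle\!\langle q_iE_i\rangle\!\rangle\le x\Psi+\sum_jV_{ij}m_j .$$

Hence $\max_im_i\le x\Psi/\delta$ and $\Psi'\le|B|x\Psi/\delta$. Integration gives Eq. (9) for $h\ge0$, and spin-flip symmetry gives it for $h<0$.

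In our models the row sums are at most $\sum_kg_k$. When this sum is at most $1-\delta$, every polynomial in the overlaps has moments bounded uniformly in the system size.

**Derivatives.** By the heat equation, $\partial_{g_k}\mathbb E\Phi=\sum_B\mathbb E\,\mathcal G_B\Phi$. The sum runs over level-$k$ blocks, and

$$\mathcal G_B=\frac1{2|B|}\sum_{i<j\in B}\frac{\partial^2}{\partial J_{ij}^2}.$$

For a function $F$ of $p$ replicas, direct differentiation gives the standard formula [10]

$$\mathcal G_B\langle F\rangle=\langle F\mathcal L_p\rangle,\qquad2\mathcal L_p=\sum_{a<b\le p}(Q_B^{ab})^2-p\sum_{a\le p}(Q_B^{a,p+1})^2+\binom{p+1}2(Q_B^{p+1,p+2})^2.\tag{11}$$

The coefficients sum to zero, so $\langle\mathcal L_p\rangle=0$ in every sample. For a smooth function $\phi$ of thermal averages $A_i$,

$$\mathcal G\phi=\sum_i\phi_i\,\mathcal GA_i+\frac12\sum_{i,j}\phi_{ij}\big[\mathcal G(A_iA_j)-A_i\mathcal GA_j-A_j\mathcal GA_i\big].\tag{12}$$

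Consider the polynomials in thermal averages of overlap monomials and in $\langle Q_L^2\rangle^{-1/2}$, $\langle Q_R^2\rangle^{-1/2}$. By Eqs. (11) and (12), each $\mathcal G_B$ maps this class into itself. Its elements have bounded moments, by Eq. (9) and because $\langle Q_L^2\rangle=|L|^{-1}\sum_{i,j\in L}\langle S_iS_j\rangle^2\ge1$.

**Proof of Result 2.** We use the cavity method, as in [10,11]. Fix $n$, let $g$ range in a compact subset of $\{g_k\ge0,\ \sum_kg_k<1\}$, and set $K=\sum_kg_kP_k$. Let $F$ be a monomial in the single-site overlaps $Q_y^{ab}$. Pick a spin $i$ on site $x$, and let a hat denote its omission from the overlaps.

Multiply the variances of all couplings of spin $i$ by a parameter in $[0,1]$. The derivative with respect to this parameter is given by Eq. (11), with $(Q_B^{ab})^2/2$ replaced by $S_i^aS_i^b\,N^{-1/2}(K\hat Q^{ab})_x$. By Eq. (9), each derivative gains a factor $N^{-1/2}$. At parameter zero the $S_i^a$ are independent uniform signs. Taylor's formula thus gives

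$$\sqrt N\langle\!\langle S_i^1S_i^2\hat F\rangle\!\rangle=\langle\!\langle(KQ^{12})_xF\rangle\!\rangle+O(N^{-1/2}).$$

In the same way, expanding $F-\hat F$ to first order,

$$\sqrt N\langle\!\langle S_i^1S_i^2(F-\hat F)\rangle\!\rangle=\langle\!\langle\partial F/\partial Q_x^{12}\rangle\!\rangle+O(N^{-1/2}).$$

By symmetry among the spins on site $x$, the two left-hand sides add up to $\langle\!\langle Q_x^{12}F\rangle\!\rangle$. Up to $O(N^{-1/2})$, this is Wick's recursion for independent Gaussian fields $Q^{ab}$ with covariance $(1-K)^{-1}$. All moments therefore converge, uniformly in $g$.

Writing $\langle F\rangle^2$ with two disjoint sets of replicas, we see that $\langle F\rangle$ converges in $L^2$ to a constant. By Eqs. (11) and (12), the observables and their first derivatives then converge uniformly. Their limits are those of the free model.

In the free model, step 1) has the smooth explicit solution found in Section 1. By the inverse function theorem, for large $N$ the ERG is well defined near $g_k=(z-1)z^{-k}$, and it converges to Eq. (4) together with its first derivatives. Since $\lambda=1$ does not solve Eq. (3), the fixed point persists at the same $g_n$, and its eigenvalues converge. Result 2 now follows from Section 1.

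## 4. Effect of one hierarchical level

From now on $N=1$, $r_k=1-\sum_{j\le k}g_j$, and

$$y_k=\ln\frac{r_{k-1}}{r_k},\qquad\Omega=\Big\{g:\ 0\le g_k\le\frac{4s}n,\ \ r_n\ge e^{-4s}\Big\}.$$

We consider systems with $m\le n$ levels and couplings $g_1,\dots,g_m$, where $g\in\Omega$. Constants do not depend on $n,m,k$ or $g$. We set $O_k^{(m)}=0$ for $k>m$.

We will show that, for $k\le m$,

$$O_k^{(m)}-O_k^{(m-1)}=2^{k-1-m}y_m+O(\eta_{m-k}/n),\qquad\lim_{n\to\infty}\sum_{j=0}^n\eta_j=0,\tag{13}$$

where the $\eta_j\ge0$ depend only on $j$, $n$ and $s$. The summability of the errors is what allows us to iterate the ERG a number of times of order $n$.

At $g_m=0$ the system splits into two independent halves, and its total overlap is $Q=(Q'+Q'')/\sqrt2$. The left-hand side of Eq. (13) is therefore the integral of $\partial_{g_m}O_k^{(m)}$ from $0$ to $g_m$.

**Susceptibility.** Let $A_m=\langle Q^2\rangle$, $X_m=\mathbb EA_m\ge1$ and $\dot X_m=\langle\!\langle Q^2\mathcal L_2\rangle\!\rangle$. For $m\ge1$, $\dot X_m=\partial_{g_m}X_m$. Switching off $g_m$ changes $X_m$, $\dot X_m$ and ${\rm Var}A_m$ by $O(1/n)$. We then substitute $Q=(Q'+Q'')/\sqrt2$, and drop the averages in which a replica occurs an odd number of times. This gives

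$$X_m=X_{m-1}+O(1/n),\qquad\dot X_m=\tfrac12\dot X_{m-1}+\tfrac12X_{m-1}^2+O(1/n),$$

$${\rm Var}A_m=\tfrac12{\rm Var}A_{m-1}+O(1/n),$$

with $A_0=1$ and $\dot X_0=0$. Hence ${\rm Var}A_m=O(1/n)$ and $\dot X_m=X_m^2+O(2^{-m}+1/n)$. Integrating the last relation over the successive levels gives $1/X_m=r_m+O(1/n)$. Since $A_m\ge1$ implies ${\rm Var}\sqrt{A_m}\le{\rm Var}A_m$, we conclude that

$$\big(\mathbb E\sqrt{A_m}\big)^2=1/r_m+O(1/n).\tag{14}$$

**Nearby levels.** Let $j=m-k$. Levels $k,\dots,m$ contain fewer than $2^{j+1}$ blocks in total. By Section 3, the second derivatives of $O_k^{(m)}$ with respect to $g_k,\dots,g_m$ are thus bounded by a constant $C_j$. Up to $O(C_j/n)$, we may evaluate $\partial_{g_m}O_k^{(m)}$ at $g_k=\dots=g_m=0$.

At this point the level-$(k-1)$ blocks are independent. For $i\in L$ and $l\in R$ we have $\langle S_iS_l\rangle=0$. The only non-zero first derivatives are

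$$\partial\langle S_iS_l\rangle/\partial J_{uv}=\langle S_iS_u\rangle\langle S_lS_v\rangle,\qquad u\in L,\ v\in R.$$

Therefore $\langle Q_LQ_R\rangle=2^{1-k}\sum_{i,l}\langle S_iS_l\rangle^2$ vanishes together with its gradient, and

$$\mathcal G\langle Q_LQ_R\rangle=2^{k-1-m}\langle Q_L^2\rangle\langle Q_R^2\rangle,$$

where $\mathcal G$ refers to the whole system. Dividing by the denominator of the observable and using Eq. (14), we obtain, with a new constant $C_j$,

$$\partial_{g_m}O_k^{(m)}=2^{k-1-m}/r_m+O(C_j/n).\tag{15}$$

**Distant levels.** Let $f$ be a polynomial in the $Q_L^{ab}$ and $Q_R^{ab}$, and $P$ a polynomial in the total overlaps $Q^{ab}$. We claim that for every integer $\ell\ge0$ the covariance $c_m(P)=\langle\!\langle fP\rangle\!\rangle-\langle\!\langle f\rangle\!\rangle\langle\!\langle P\rangle\!\rangle$ obeys

$$|c_m(P)|\le C_{f,P,\ell}\,\big[(3/4)^{m-k}+n^{-\ell}\big].\tag{16}$$

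We argue by induction on $\ell$ and, for each $\ell$, on the degree of $P$. The cases $\ell=0$ and $m=k$ follow from Eq. (9), and $c_m(1)=0$.

Choose $p$ in Eq. (11) large enough to cover the replicas of $f$ and $P$. Then

$$\partial_{g_m}c_m(P)=c_m(P\mathcal L_p)-\langle\!\langle P\rangle\!\rangle\,c_m(\mathcal L_p).$$

By the bound for $\ell-1$ and $g_m=O(1/n)$, switching off $g_m$ changes $c_m(P)$ by at most a constant times the bracket in Eq. (16).

At $g_m=0$, with $m>k$, the overlap $Q''$ of the half not containing $L\cup R$ is independent of $f$ and $Q'$. For a monomial $P$ of degree $d\ge1$, $c_m(P)$ thus equals $2^{-d/2}c_{m-1}(P)$, plus a combination with bounded coefficients of covariances of lower degree. Hence

$$|c_m(P)|\le2^{-1/2}|c_{m-1}(P)|+C\big[(3/4)^{m-k}+n^{-\ell}\big].$$

Since $2^{-1/2}<3/4$, Eq. (16) follows.

Now let a tilde denote a copy on a disjoint set of replicas. We have

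$$\mathbb E(\mathcal G\langle f\rangle)^2=\langle\!\langle f\tilde f\,\mathcal L_p\tilde{\mathcal L}_p\rangle\!\rangle,\qquad\langle\!\langle\mathcal L_p\tilde{\mathcal L}_p\rangle\!\rangle=\mathbb E\langle\mathcal L_p\rangle^2=0.$$

So $\mathbb E(\mathcal G\langle f\rangle)^2$ is a covariance to which Eq. (16) applies. Taking $\ell=4$, and using Eq. (12) and the Cauchy–Schwarz inequality, we get

$$|\partial_{g_m}O_k^{(m)}|\le C\big[(3/4)^{(m-k)/2}+n^{-2}\big].\tag{17}$$

We integrate Eqs. (15) and (17), and use $y_m=g_m/r_m+O(n^{-2})$. This yields Eq. (13) with

$$\eta_j=\min\big\{C_j/n,\ (3/4)^{j/2}+n^{-2}\big\},$$

whose sum tends to zero by dominated convergence.

## 5. ERG flow of the HEA

Define $\zeta_k^{(m)}=2O_k^{(m)}-O_{k+1}^{(m)}$. After replacing $\eta_j$ by $\eta_j+\eta_{j-1}$, with $\eta_{-1}=0$, Eq. (13) gives

$$\zeta_k^{(m)}-\zeta_k^{(m-1)}=\delta_{km}y_m+O(\eta_{m-k}/n),\qquad\text{hence}\qquad\zeta_k^{(m)}=y_k+o(1/n).\tag{18}$$

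Step 1) is equivalent to $\zeta_k^{(n-1)}(g')=\zeta_{k+1}^{(n)}(g)$ for $k<n$. Along any ERG trajectory in $\Omega$ we therefore have

$$\zeta_k^{(n)}(g^{t+1})=\zeta_{k+1}^{(n)}(g^t)+O(\eta_{n-k}/n).$$

Set $Y_j=y_j(g^0)$ for $j\le n$, and $Y_{t+n}=y_n(g^t)$. We iterate the last relation until we reach either $t=0$ or $k=n$. Each $\eta_j$ occurs at most once, so, uniformly in $t$ and $k$,

$$y_k(g^t)=Y_{t+k}+o(1/n).\tag{19}$$

For $\beta^2=\theta\beta_0^2$, the initial couplings satisfy $ng_j^0=\theta se^{-sj/n}+o(1)$, and $g_n$ is conserved. Also, $y_j=g_j\exp(\sum_{i\le j}y_i)+O(n^{-2})$. Combining these facts with Eq. (19), we obtain

$$nY_j=\theta s\exp\Big[-s\min(j/n,1)+\sum_{\max(0,j-n)<i\le j}Y_i\Big]+o(1).\tag{20}$$

This is a discretization of

$$Y(\tau)=\theta s\exp\Big[-s\min(\tau,1)+\int_{\max(0,\tau-1)}^\tau Y(u)\,du\Big].\tag{21}$$

Fix $T>0$. For $\theta=1$, Eq. (21) is solved by $Y\equiv s$, and its linearization is a uniquely solvable Volterra equation. By the implicit function theorem, for $\theta$ close to one it has a solution on $[0,T+1]$ which is continuously differentiable in $\theta$ and satisfies $s/2\le Y\le2s$. This solution is Lipschitz in $\tau$. For such $\theta$ and large $n$, we also have $g^0\in\Omega$.

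In $\Omega$ the $nY_j$ are bounded. The errors $e_j=|nY_j-Y(j/n)|$ thus obey $e_j\le o(1)+(C/n)\sum_{i\le j}e_i$. Gronwall's lemma and Eq. (19) give

$$n\,y_k(g^t)=Y\big((t+k)/n\big)+o(1),\tag{22}$$

uniformly over $t\le Tn$ and over the trajectories which lie in $\Omega$ up to time $t$.

We now show that any such trajectory can be continued. Parametrize $g'_1,\dots,g'_{n-1}$ by $y$ in the cube $[s/(3n),3s/n]^{n-1}$. For large $n$, these couplings together with $g_n$ form a point of $\Omega$. By Eqs. (18) and (22), the continuous map

$$y_k\mapsto y_k-\zeta_k^{(n-1)}\big(g'(y)\big)+\zeta_{k+1}^{(n)}(g^t)$$

sends the cube into itself. Brouwer's theorem provides a fixed point, which solves step 1).

Finally, $\beta\sigma_1^t=\sqrt{zg_1^t}$ and $g_1=y_1+O(n^{-2})$. By Eq. (22),

$$\lim_{n\to\infty}\Delta_{\lfloor\tau n\rfloor}=\frac{\sqrt{Y(\tau;\theta_1)}-\sqrt{Y(\tau;\theta_2)}}{\sqrt{s\theta_1}-\sqrt{s\theta_2}}.$$

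As $\theta_1,\theta_2\to1$, this tends to $D=\partial_\theta\ln Y|_{\theta=1}$. Differentiating the logarithm of Eq. (21) gives Eq. (2).

For $\tau\le1$, Eq. (2) reduces to $D'=sD$ with $D(0)=1$. In general it is a renewal equation, whose kernel equals $s$ on $[0,1]$. If $s<1$, its Neumann series increases to $\sum_js^j=1/(1-s)$ as $\tau\to\infty$. If $s>1$, the kernel $se^{-\gamma u}$ on $[0,1]$ has unit mass, and the renewal theorem [12] shows that $e^{-\gamma\tau}D(\tau)$ has a positive limit. This completes the proof of Result 1.

## 6. Fitting window and value of $\nu$

The spectral decomposition of $\Delta_t$ in [2,4] is correct, but it does not exclude Eq. (1) at small $t$. In Eq. (7), the contributions of the different eigenvalues add up exactly to $2^{\alpha t}$ for $t\le n-1$, although $2^\alpha$ is not itself an eigenvalue. The unit prefactor questioned in [4] is exact there, and Result 1 shows that it also holds for the HEA in the large-dimension limit.

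The threshold suggests why both sets of numerical findings arose. For $n\le4$ and $\alpha\le1/3$,

$$(n-1)(z-1)\le3\,(2^{1/3}-1)<1.$$

The large-$N$ spin glass then has no relevant eigenvalue, as found for the HEA in [2]. Yet at $n=4$ its response equals $2^{\alpha t}$ for $t\le3$, which is the window fitted in [1].

Above the threshold, the early and late slopes of $\ln\Delta_t$ differ, so a fit depends on its window, as pointed out in [4]. Result 1 quantifies this dependence: the late-time estimate of $1/\nu$ is

$$\alpha\gamma/s=\alpha(1-e^{-\gamma}),$$

and its ratio to the early-time estimate $\alpha$ tends to one as $s\to\infty$. This supports the expectation of [1,3] that the exact exponent is recovered at large $n$.

Our results have two limitations. For $N=1$ we determine the separation of trajectories, but not the eigenvalues of the linearized map. We also prove nothing for $N=1$ at fixed $\alpha$, so the accuracy of the ERG for the spin glass below the upper critical dimension remains open.

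We conclude that $2^{1/\nu}=1$ is not a general prediction of the ERG. In the cases solved here it occurs only when there are too few levels. With enough levels the flow is unstable, at a rate which converges to the mean-field one for the spin glasses and to the exact one for the spherical ferromagnet.
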